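# Tachyon Tunnelling with Throat Formation in D-brane-anti-D-brane

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the decay of a separated D$_p$-brane-anti-D$_p$-brane pair in the tachyon DBI theory, with both the tachyon and the separation dynamical. For $p\ge2$ and every separation $L$ above the critical one, we prove that the coupled equations have a bounce with a throat. Its action equals the height of the barrier over all field configurations, with no symmetry assumed. This action increases with $L$, but it stays below the thin-wall value found for frozen branes and approaches that value with a $1/L$ correction, which we compute. At large $L$ the bounce has a hole of string size and a throat of depth $O(1/L^2)$. Throat formation therefore does not suppress the decay of distant branes in this theory, contrary to an earlier expectation.

## 1 Introduction

A false vacuum decays at a rate per unit volume $\Gamma\sim e^{-B}$, where $B$ is the Euclidean action of the bounce [1]. For one canonical scalar the bounce is found by Coleman's overshoot argument. That argument does not cover several fields with a Born–Infeld kinetic term, whose bounce need not even be smooth.

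This is the situation for a D$_p$-brane and an anti-D$_p$-brane at a distance $L>\ell_c=\sqrt{2\pi^2\alpha'}$. Using the transverse scalars alone, Callan and Maldacena [2] found that the pair decays by nucleating a throat, with

$$B\propto T_pL^{p+1}.\tag{1}$$

Hashimoto [3] recovered this scaling from a two-derivative tachyon action, and solved for the scalar on the fixed tachyon background. Jones and Tye [4] computed a tachyon bounce in boundary string field theory.

Bitaghsir and Garousi [5] used the tachyon DBI action of [6,7] with the separation frozen. For the potential $V=T_p/\cosh(\phi/\sqrt2)$, their thin-wall approximation gives

$$B_\infty=\frac{2T_pA_p}{p(p+1)}R_0^{p+1},\qquad R_0=\frac p2\,\ell_c,\tag{2}$$

where $A_p$ is the area of the unit $p$-sphere. This does not depend on $L$. They offered two explanations: either the branes must be allowed to form a throat, or the action fails for $L>\ell_c$. They expected the coupled solution to have a hole that grows with $L$, and left it open, as did [7].

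In this paper we solve the coupled problem. We allow any potential of the class described in section 2, for which $R_0=p\sqrt{\alpha'}\int_0^\infty d\phi\,V/T_p$. The results are the following.

**(I)** For $p\ge2$ and every $L>\ell_c$ there is an $O(p+1)$-symmetric bounce of least action $B(L)$. Its separation $\ell(r)$ increases strictly to $L$, so it has a throat. The function $B(L)$ is strictly increasing, and

$$0<B(L)<B_\infty .$$

If the bounce has a hole, its radius is less than $R_0$. For $p\le4$, $B(L)=O\big((L-\ell_c)^{(5-p)/2}\big)$ as $L\to\ell_c$. For $p=0,1$ there is no symmetric bounce.

**(II)** For $p\geq2$ and $L\to\infty$,

$$B(L)=B_\infty\left[1-\frac{2\pi p(p+1)\alpha'}{R_0L}+O\!\left(\frac{\ln L}{L^2}\right)\right].\tag{3}$$

For the $1/\cosh$ potential the correction is $-2(p+1)\ell_c/\pi L$. The tachyon is exactly in its true vacuum inside a ball whose radius tends to $R_0$. The throat satisfies

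$$\sup_r\,(L-\ell)=O(L^{-2}),\qquad \lim_{r\to\infty}r^{p-1}(L-\ell)=\frac{8\pi\alpha'R_0^p}{(p-1)L^2}\,\big(1+o(1)\big).\tag{4}$$

**(III)** For $p\ge2$, $B(L)$ is the exact height of the barrier. It is the infimum, over continuous families of configurations leading from the false vacuum to negative action, of the largest action in the family. The configurations need not be symmetric. They may include the gauge fields, the phase of the tachyon and all transverse scalars.

The first explanation in [5] is thus excluded. Section 2 recalls the action, and section 3 proves the three statements.

Several tools are borrowed. The Hamiltonian form of the radial equations follows [5,8], and the same coupled system was studied numerically in a holographic background in [9]. The bound by a sharp trial bubble is the DBI analogue of Brown's bound [10], and our function $E$ plays the role of Espinosa's tunnelling potential [11]. The use of dilations to obtain a minimization problem goes back to [12,13], and the radial decay estimate is modelled on [14]. For canonical fields, spherical symmetry was proved in [12,15]. We use instead the localization lemma of [16] on large balls, a device used for sharp isoperimetric inequalities in [17].

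## 2 Review of the $D_p\bar D_p$ effective action

Put $d=p+1$. For a real tachyon $\phi$ and branes at $\pm\ell/2$, the Euclidean action of [7], normalized as in [5] and measured from the false vacuum, is

$$S_E=2\int d^dx\left[V(\phi)\sqrt Q\,\sqrt{\det\Big(\delta_{ab}+\frac{\alpha'\partial_a\phi\partial_b\phi+\frac14\partial_a\ell\,\partial_b\ell}{Q}\Big)}-T_p\right],\qquad Q=1+\frac{\phi^2\ell^2}{4\pi^2\alpha'} .\tag{5}$$

We set $\alpha'=1$ and define

$$v=\frac V{T_p},\quad y=\frac\ell2,\quad Y=\frac L2,\quad k=\frac1\pi,\quad H=kY,\quad Z=v\sqrt Q,\quad Q=1+k^2\phi^2y^2 .$$

We assume that $v$ is smooth, even and positive, that $v=1-\phi^2/4+O(\phi^4)$, and that $\beta=-v'/v$ is non-decreasing. Both $1/\cosh(\phi/\sqrt2)$ and $e^{-\phi^2/4}$ qualify. Then $v$ decreases for $\phi>0$ and decays at least exponentially. Write

$$\Sigma(\phi)=\int_\phi^\infty v,\qquad \sigma=\Sigma(0),\qquad R_0=p\sigma .$$

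Since $v(\phi+t)\le v(\phi)v(t)$ for $\phi,t\geq0$, we have $\Sigma\le\sigma v$.

The field $u=(\phi,y)$ takes values in a space with metric $v^2(d\phi^2+dy^2)$. The norm $|\cdot|$ and all lengths in field space refer to this metric. The true vacuum $\phi=\infty$ is a single point $*$ at finite distance, where $Z=0$ if $y$ is bounded. The false vacuum is $u_f=(0,Y)$. The condition $L>\ell_c$ means $H^2>1/2$, and then $Z-1\ge c\,\phi^2$ within some distance $\delta$ of $u_f$.

For (III) we need the full action, eqs. (13) and (14) of [7]. It contains a complex tachyon $\tau$, gauge fields and scalars $X^{(n)}$, $n=1,2$. In flat space its Lagrangian is

$$\sum_nV\sqrt Q\,\sqrt{\det(1+S^{(n)}+F^{(n)})},$$

with $\phi=|\tau|$ and $\ell=|X^{(1)}-X^{(2)}|$. Here $F^{(n)}$ is real and antisymmetric, and $S^{(n)}$ is symmetric with

$$S^{(n)}_{ab}\ge Q^{-1}\big(\partial_aX^{(n)}\!\cdot\partial_bX^{(n)}+{\rm Re}\,D_a\tau D_b\tau^*\big)$$

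as matrices. Using $\det(1+S+F)\ge\det(1+S)\ge1+{\rm tr}\,S$ and the triangle inequality, we get

$$S_E\ge2T_p\int d^dx\,\big(v\sqrt{Q+G^2}-1\big),\qquad G^2=|D\tau|^2+\tfrac14|\partial(X^{(1)}-X^{(2)})|^2 .\tag{6}$$

Along any straight line with arclength $t$, $(d\phi/dt)^2+(dy/dt)^2\le G^2$.

## 3 Bounce solution of the coupled $D_p\bar D_p$ system

For radial fields, (5) becomes $S_E=2T_pA_pI$, with

$$I=\int_0^\infty dr\,r^p(N-1),\qquad N=\sqrt{Z^2+|u'|^2}.\tag{7}$$

The value (2) corresponds to $I_\infty=R_0^d/(pd)$. Define

$$P=-\frac{r^pv^2\phi'}N,\qquad \Pi=\frac{r^pv^2y'}N,\qquad E=\frac{Z^2}N .$$

The two field equations, and the energy equation that follows from them, are

$$P'=r^p\Big(\beta N-\frac{k^2y^2\phi\,v^2}N\Big),\tag{8}$$

$$\Pi'=\frac{r^pk^2\phi^2y\,v^2}{N},\tag{9}$$

$$(r^pE)'=p\,r^{p-1}N,\qquad\text{that is,}\qquad E'=\frac pr\frac{|u'|^2}N .\tag{10}$$

A *bounce* is a non-constant solution on $(R,\infty)$, of finite action, that tends to $u_f$ and behaves in one of two ways at the inner end:

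- $R=0$ and the solution is regular there; or
- $\phi\to\infty$ as $r\to R\ge0$. We then put $u=*$ and $N=0$ for $r<R$, and call this ball the *hole*.

Since $|P|,|\Pi|\le r^pv$, both momenta vanish at the inner end. No source is needed at the edge of a hole.

Every bounce has a throat. Suppose that $y\Pi<0$ at some radius. By (9), $y\Pi$ is non-decreasing, so $y$ and $\Pi$ keep their signs at all smaller radii. Then (9) shows that $|\Pi|$ grows inwards, which contradicts $\Pi(R)=0$. Hence $y^2$ is non-decreasing. A zero of $y$ would force $y=0$ on an interval, and so everywhere. Thus $0<y\le Y$. The zeros of $\phi$ are isolated, because $\phi\equiv0$ gives a constant solution. So $\Pi>0$ and $y'>0$.

Since $N\ge v^2$, it follows that $y'\ge c/r^p$ at large $r$. For $p=0,1$ this contradicts $y\to Y$, so there is no bounce. From now on $p\ge2$.

The action of a bounce has a simple exact form. At large $r$ we have $0\le N-E=|u'|^2/N\le2(N-1)$, so $r^p(E-1)$ is integrable. Therefore $E$ increases to $1$. Its initial value $E_0$ is $Z(u(0))$ for a regular solution and $0$ for a hole. By (10),

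$$[r^d(E-1)]'=r^p\big[d(N-1)-|u'|^2/N\big].$$

The quantity $r^d(E-1)$ tends to zero along a sequence $r\to\infty$, so integration gives

$$d\,I=K,\qquad K\equiv\int dr\,r^p\,\frac{|u'|^2}N .\tag{11}$$

Let $\langle\cdot\rangle$ be the average over $r$ with the probability measure $dE$, including a mass $E_0$ at the origin. Equations (10) and (11) give

$$I=\frac{\langle r^d\rangle}{pd},\qquad \langle r\rangle=ps,\qquad s\equiv\int dr\,\frac{|u'|^2}{N}=\int dr\,|u'|\sqrt{1-\frac{E^2}{Z^2}} .\tag{12}$$

Thus $I$ is an average of the thin-wall expression over the wall, and $s$ is an effective tension. In particular, $I<I_\infty$ implies $R<R_0$ and, by Jensen's inequality, $s<\sigma$.

### 3.1 Existence of the bounce

Let $\mathcal X$ be the compact space formed by the strip $\phi\ge0$, $0\le y\le Y$ and the point $*$. A *path* is a locally Lipschitz curve $(r(t),u(t))$, $t\in\mathbb R$, with $u\in\mathcal X$, such that $r$ is non-decreasing from $0$ to $\infty$ and $u\to u_f$. Sharp walls are allowed. For $z\ge0$ put

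$$f(z)=\int dt\,r^p\Big(\sqrt{Z^2\dot r^2+z|\dot u|^2}-\dot r\Big).\tag{13}$$

The integrand is non-negative at large $t$, so $f$ is well defined. The dilated path $(\lambda r,u)$ has action $I(\lambda)=\lambda^df(\lambda^{-2})$.

A curve that leaves the strip, or on which $r$ is not monotone, can be turned into a path by

$$\phi\to|\phi|,\qquad y\to\min(|y|,Y),\qquad r(t)\to\inf_{t'\ge t}r(t').$$

This *folding* does not increase any $f(z)$, because $\int r^p\dot r\,dt$ is a boundary term.

Call a path *admissible* if $f(1)<\infty$ and $f(0)<0$. Then $f$ is concave and increases to $+\infty$. Moreover

$$\frac{dI}{d\lambda}=\lambda^{d-1}\big(d\,f-2z\,\partial_zf\big),\qquad z=\lambda^{-2},$$

and the bracket has $z$-derivative $(d-2)\partial_zf-2z\,\partial_z^2f>0$. So $I(\lambda)$ rises from zero to a unique maximum $J$ and then falls to $-\infty$. Let $I_*(Y)$ be the infimum of $J$ over admissible paths.

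Dilate the path so that the maximum is at $\lambda=1$. Then $K=2\partial_zf(1)=dJ$, and concavity gives

$$f(0)\le-\frac{d-2}2J,\qquad I(\lambda)\le J\,\omega(\lambda),\qquad\omega=\frac{d\lambda^{d-2}-(d-2)\lambda^d}2 .\tag{14}$$

Here $\omega<1$ for $\lambda\ne1$. The same computation shows that a non-constant path for which $I(\lambda)$ has a critical point is admissible. By (11), every bounce therefore has $I=J\ge I_*$. It remains to show that $I_*$ is attained by a bounce.

**A lower bound.** Write $N=(Z^2\dot r^2+|\dot u|^2)^{1/2}$. From $Z\dot r\le N\le|\dot u|+Z\dot r$ we get

$$|\dot u|\le\frac{|\dot u|^2}N+\Big(\frac{|\dot u|^2}N\Big)^{1/2}(Z\dot r)^{1/2}.$$

The Cauchy–Schwarz inequality then gives

$$\int_{r\ge\rho}dt\,|\dot u|\le\frac K{\rho^p}+\Big(\frac{K\,Z_{\max}}{(p-1)\rho^{p-1}}\Big)^{1/2}.\tag{15}$$

Let $\rho$ be the supremum of the radii at which $Z<1$. Then $-f(0)\le\rho^d/d$, so $\rho\ge cJ^{1/d}$ by (14). A point with $Z<1$ is at distance at least $\delta$ from $u_f$, so (15) gives $\delta\le CJ^{1/d}$. Hence $I_*>0$.

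**A minimizer.** Take a minimizing sequence, with each maximum at $\lambda=1$. Parametrize by $\dot r+|\dot u|=1$ with $r(0)=1$, continuing a curve as a constant if it starts at finite $t$.

By (15), the parameter length between any two positive radii is uniformly bounded, and $u\to u_f$ uniformly as $r\to\infty$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a path.

Each $f(z)$ is lower semicontinuous under this limit. Indeed, the first term in (13) is a length, the second is a boundary term, and the integrand is non-negative beyond a common radius. The limit thus has $f(0)\le-(d-2)I_*/2<0$ and $I(\lambda)\le I_*$ for all $\lambda$. It is a minimizer.

**A minimizer is a bounce.** Put its maximum at $\lambda=1$. Let $t_*$ be the last parameter at which $u=*$ or $r=0$, with $t_*=-\infty$ if there is none. If $u(t_*)=*$, set $u=*$ for $t<t_*$, which does not increase $f$.

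For $t>t_*$, parametrize by arclength in the smooth metric $r^{2p}(Z^2dr^2+v^2d\phi^2+v^2dy^2)$. Make any compactly supported variation of size $\epsilon$, with dilated action $I_\epsilon(\lambda)$ and maximum at $\lambda_\epsilon$. Uniqueness of the maximum gives $\lambda_\epsilon\to1$. Folding gives

$$I_\epsilon(\lambda_\epsilon)\ge I_*\ge I_0(\lambda_\epsilon).$$

Dividing the difference by $\epsilon$ and letting $\epsilon\to0$ from both sides, we find that the first variation vanishes. The curve is therefore a smooth geodesic.

Its $r$ equation is

$$\frac d{dt}\Big(\frac{r^pZ^2\dot r}N\Big)=p\,r^{p-1}N>0 .$$

The bracket is non-negative, so it is strictly positive for $t>t_*$. Hence $\dot r>0$, and the curve is the graph of a solution of (8) and (9).

If it starts at $*$, it is a bounce with a hole. Otherwise it extends to $r=0$, and (10) gives

$$p\int_0^\rho r^{p-1}N\,dr\le Z_{\max}\,\rho^p .$$

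Summing over the shells $[\rho/2,\rho]$ shows that $u$ has finite length near $r=0$, and so has a limit. If the limit is $*$, we have a hole with $R=0$. If not, integrating (8) and (9) gives $P,\Pi=O(r^{p+1})$, so $u'=O(r)$ and the solution is regular. This proves existence, with $B(L)=2T_pA_pI_*$.

**Comparisons.** Consider the sharp wall, with $u=*$ for $r<R_0$, $u=u_f$ for $r>R_0$, and $y=Y$ in between. It has

$$I(\lambda)=\sigma(\lambda R_0)^p-\frac{(\lambda R_0)^d}{d},\qquad J=I_\infty .$$

It is not a minimizer, since $\dot r=0$ on the wall. Hence $I_*<I_\infty$, and $R<R_0$ by (12).

Replacing $y$ by $\kappa y$ in a minimizer, with $\kappa<1$ and $\kappa L>\ell_c$, strictly lowers every $I(\lambda)$. So $B(L)$ is strictly increasing.

Finally, let $m^2=H^2-\frac12$ be small, and take

$$\phi=m^2F_1(mr),\qquad y=Y-m^2F_2(mr).$$

Here $F_1,F_2\ge0$ are smooth, have compact support, and satisfy $b=\int r^p(k^2YF_2-\frac12)F_1^2\,dr>0$ at the critical value of $Y$. Expanding (7) gives

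$$I(\lambda)=m^{6-d}\big[a\lambda^{d-2}-b\lambda^d+O(m^2)\big],\qquad a=\tfrac12\int r^p(F_1'^2+F_2'^2)\,dr .$$

So $I_*=O(m^{5-p})$. This completes the proof of (I).

### 3.2 Beyond the thin-wall approximation

Let $u$ be a least-action bounce with $\phi\ge0$, and let $H\to\infty$. The constants $C$ do not depend on $H$.

**The wall becomes thin.** The total length of $u$ is at most $C$. For $r\le1$ this follows from $|u'|\le N\le1+|u'|^2/N$ and $s<\sigma$. For $r\ge1$ it follows from (15), in which $Z_{\max}$ can be replaced by $1$ because $Z^2/N=E\le1$.

Fix $\phi_1>0$, and follow the solution inwards from infinity until $\phi$ first reaches $\phi_1$, at $r=r_1$. On this outer arc $v\ge v(\phi_1)$, so the length bound gives $ky\ge h\equiv H-C$. Also $v^{-2}\le1+C\phi^2$ there. Therefore

$$1-\frac{E^2}{Z^2}\ge1-\frac1{Z^2}\ge\frac{(h^2-C)\phi^2}{1+h^2\phi^2}.\tag{16}$$

In particular $Z\ge1$ on the arc. As $Z<1$ somewhere, $r_1$ does exist.

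Insert (16) in (12) and use $\int_0^\infty(1-x/\sqrt{1+x^2})\,dx=1$. The contribution of $r>r_1$ to $s$ satisfies

$$s_{\rm out}\ge\sigma-\Sigma(\phi_1)-\frac1H-\frac C{H^2}.\tag{17}$$

Since $\phi_1$ is arbitrary and $s<\sigma$, we have $s\to\sigma$. Applying (16) with larger and larger values in place of $\phi_1$ shows that the remaining contribution is

$$s_{\rm in}=\Sigma(\phi_1)+o(1).$$

Now $\langle r\rangle\to R_0$ and $\langle r^d\rangle<R_0^d$. Since $r^d-R_0^d-dR_0^p(r-R_0)\ge c(r-R_0)^2$, it follows that $\langle(r-R_0)^2\rangle\to0$. Then $ps_{\rm in}=\langle r\,1_{r\le r_1}\rangle=R_0E(r_1)+o(1)$, so

$$E(r_1)=\frac{\Sigma(\phi_1)}\sigma+o(1),\qquad r_1\to R_0 .\tag{18}$$

The second statement holds because the limit of $E(r_1)$ lies strictly between $0$ and $1$.

**The hole.** Choose $\phi_2>0$ with $\phi_2\beta(\phi_2)\ge2$. We claim that, for a large fixed $\phi_1$, we have $\phi>\phi_2$ on $(R,r_1]$.

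By (18) and $\Sigma\le\sigma v$, we have $E\le2v(\phi_1)$ on this interval. Define $\phi_3$ by $v(\phi_3)=4v(\phi_1)$. Wherever $\phi\le\phi_3$ on the interval, $E/Z\le1/2$. If $\phi$ reached $\phi_2$ there, we would get $s_{\rm in}\ge\frac12[\Sigma(\phi_2)-\Sigma(\phi_3)]$. For large $\phi_1$ this exceeds $2\Sigma(\phi_1)$, a contradiction. We fix such a $\phi_1$.

The last term in the bracket of (8) is at most $N/\phi$. On $(R,r_1]$ we therefore have

$$P'\ge\mu\,r^pN,\qquad \mu=\beta(\phi_2)/2 .$$

So $P>0$, $\phi$ decreases and $r^pv$ increases. By (10), $(r^dE)'=r^p(E+pN)\le d\,r^pN$. Hence $r^dE\le(d/\mu)P$, that is,

$$rQ\le\frac d\mu\,|\phi'| .\tag{19}$$

Let $r_0\ge R$ be the infimum of the radii at which $y>Y/2$. Since $y(r_1)\ge Y-C$, we have $r_0<r_1$. On $(r_0,r_1]$ we have $Q\ge H^2\phi^2/4$, so integrating (19) gives

$$r_1^2-r_0^2\le C/H^2 .$$

Thus $r_0\to R_0$. On the same interval, (9) and (19) give

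$$\frac{\Pi'}{P'}\le\frac{Z^2}{\mu yN^2}\le\frac Q{\mu y\phi'^2}\le\frac C{H^3\phi^2}.$$

As $\phi$ decreases, $\Pi\le\Pi_0+CP/(H^3\phi^2)$, where $\Pi_0=\Pi(r_0)$. Therefore

$$y'=\frac{\Pi N}{r^pv^2}\le\frac{\Pi_0\,P'}{\mu\,(r^pv)^2}+\frac{C|\phi'|}{H^3\phi^2}.$$

Since $r^pv\ge\max(P,\Pi_0)$, the first term integrates to at most $2/\mu$. So $y(r_1)-y(r_0)\le C$, which rules out $y(r_0)=Y/2$. It follows that $r_0=R$ and $\Pi_0=0$, and

$$R\to R_0,\qquad y(r_1)-y(R)\le C/H^3 .\tag{20}$$

In particular $R>0$ for large $H$, so the bounce has a hole.

**The action.** On $(R,r_1]$, equation (19) gives $E/Z\le\sqrt Q/|\phi'|\le C/H$. Since $\phi$ falls from $\infty$ to $\phi_1$ there, $s_{\rm in}\ge\Sigma(\phi_1)-C/H^2$. Adding (17), and applying Jensen's inequality to (12), we obtain

$$I_*\ge I_\infty\Big(\frac s\sigma\Big)^d\ge I_\infty-\frac{R_0^p}H-\frac C{H^2}.$$

For the opposite bound, use a trial path with $y=Y$, a hole of radius $R_0$, and

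$$\phi=\frac1{H\sinh x},\qquad x=H(r-R_0)>0 .$$

Here $Q=\coth^2x$ and $|\phi'|=\cosh x/\sinh^2x$. Put $\psi_\lambda=\sqrt{\lambda^2Q+\phi'^2}-|\phi'|-\lambda$. Then

$$\psi_1=-\frac1{1+\cosh x},\qquad\int_0^\infty\psi_1\,dx=-1,\qquad \partial_\lambda\psi_\lambda=\frac{\lambda\cosh x}{\sqrt{1+\lambda^2\sinh^2x}}-1=O(e^{-2x}),$$

uniformly for $\lambda\in[\frac12,2]$. The dilated action is

$$I(\lambda)=\lambda^p\int_{R_0}^\infty dr\,r^p\big[v|\phi'|+v\psi_\lambda+\lambda(v-1)\big]-\frac{(\lambda R_0)^d}d .$$

Since $r-R_0=H^{-1}{\rm arcsinh}(1/H\phi)$, the first term integrates to $\sigma R_0^p+O(H^{-2}\ln H)$. Since $1-v\le\min(1,C\phi^2)$, the second integrates to $-R_0^p/H+O(|\lambda-1|/H)+O(H^{-2})$, and the third to $O(H^{-2})$. Hence

$$I(\lambda)=\sigma(\lambda R_0)^p-\frac{(\lambda R_0)^d}d-\frac{R_0^p}H+O\Big(\frac{|\lambda-1|}H\Big)+O\Big(\frac{\ln H}{H^2}\Big).$$

The first two terms are at most $I_\infty-c(\lambda-1)^2$, with equality at $\lambda=1$. So the maximum lies inside $[\frac12,2]$, the path is admissible, and the two bounds combine to give

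$$I_*=I_\infty-\frac{R_0^p}H+O\Big(\frac{\ln H}{H^2}\Big).\tag{21}$$

Since $R_0^p=d\,I_\infty/\sigma$ and $H=L/2\pi$, this is (3).

**The throat.** By (9),

$$D\equiv Y\,\Pi(\infty)=\int dr\,\frac{r^pv^2(y'^2+k^2\phi^2y^2)}N ,$$

which is finite because the action is. Replace $y$ by $\kappa y$, with $\kappa$ fixed, and call the new dilated action $I_\kappa(\lambda)$. Concavity of the square root gives

$$I_\kappa(\lambda)\le I(\lambda)+\tfrac12(\kappa^2-1)D(\lambda),\qquad D(\lambda)=\lambda^p\int dr\,\frac{r^pv^2(y'^2+\lambda^2k^2\phi^2y^2)}{\sqrt{\lambda^2Z^2+|u'|^2}} .$$

Note that $|\ln(D(\lambda)/D)|\le(p+2)|\ln\lambda|$.

Let $\lambda_\kappa$ maximize $I_\kappa$. For $\kappa<1$, equation (14) gives $I_*(\kappa Y)\le I_*(Y)\,\omega(\lambda_\kappa)$. So $\lambda_\kappa\to1$ by (21), and

$$I_*(\kappa Y)-I_*(Y)\le\tfrac12(\kappa^2-1)\,D\,(1+o(1)).\tag{22}$$

By (21), the left side is $(1-1/\kappa)R_0^p/H+o(1/H)$. This shows that $D=O(1/H)$.

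For $\kappa>1$ we now have $I_\kappa(\lambda)\le I_*\omega(\lambda)+O(1/H)$ on $[\frac12,2]$, while $I_\kappa(1)\ge I_*$. So again $\lambda_\kappa\to1$, and (22) holds. Letting $\kappa\to1$ from both sides gives $HD\to R_0^p$, that is,

$$\Pi(\infty)=\frac{kR_0^p}{H^2}\,(1+o(1)).$$

At large $r$ we have $v\to1$ and $N=Z^2/E\to1$, so $r^py'\to\Pi(\infty)$. This is the second part of (4). Finally,

$$Y-y(r_1)\le\frac{\Pi(\infty)}{v(\phi_1)^2}\int_{r_1}^\infty\frac{dr}{r^p}\Big(1+\frac{|u'|^2}N\Big)\le\frac C{H^2}.$$

Together with (20), this gives the first part of (4) and completes the proof of (II).

### 3.3 Dropping spherical symmetry

Consider $C^1$ configurations of the full theory that equal the false vacuum outside a ball $\mathcal B_a$ of radius $a$. With $G$ as in (6), put

$$N=v\sqrt{Q+G^2},\qquad g=N-\frac{Z^2}N,\qquad q=d(N-1)-g=pN+\frac{Z^2}N-d .$$

The densities $g$ and $q$ are continuous, vanish outside $\mathcal B_a$, and are non-decreasing in $G$. In particular $q\ge d(Z-1)$. We claim that

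$$\int d^dx\,q<0\quad\Longrightarrow\quad\int d^dx\,g\ge d\,A_pI_* .\tag{23}$$

First take a radial Lipschitz function $u$, with $vG=|u'|$. The hypothesis gives $f(0)<0$, and $dI/d\lambda<0$ at $\lambda=1$. So the maximum is at some $\lambda_*<1$. The value of $K$ for the dilated function is

$$K(\lambda)=\lambda^p\int dr\,\frac{r^p|u'|^2}{\sqrt{\lambda^2Z^2+|u'|^2}},$$

which increases with $\lambda$. Hence $K(1)\ge K(\lambda_*)=dJ\ge dI_*$, as claimed.

For the general case we use the following result.

> **Localization lemma** (Lovász and Simonovits [16]). Let $F_1,F_2$ be lower semicontinuous, integrable functions on $\mathbb R^d$ with positive integrals. Then there are a segment, possibly a single point, and an affine function $l\ge0$ on it, such that both functions have positive integrals along the segment with weight $l^{d-1}$.

Take $M>\int g$, and $\epsilon>0$ with $\int g+\epsilon|\mathcal B_{a+1}|<M$. For large $\Lambda$, apply the lemma to

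$$F_1=-q,\qquad F_2=\frac M{|\mathcal B_\Lambda|}1_{|x|<\Lambda}-g-\epsilon\,1_{|x|\le a+1}.$$

Let $w$ be the measure $l^p\,dt$ on the segment, where $t$ is arclength, oriented so that the slope $b$ of $l$ is non-negative. Then

$$\int q\,dw<0,\qquad\int g\,dw+\epsilon\,w(\mathcal B_{a+1})<M\,\frac{w(\mathcal B_\Lambda)}{|\mathcal B_\Lambda|}.\tag{24}$$

By the first inequality, the segment meets $\mathcal B_a$. By the second, it is neither a point nor contained in $\mathcal B_{a+1}$, once $\epsilon|\mathcal B_\Lambda|>M$. Its part inside $\mathcal B_{a+1}$ therefore has length at least $1$.

Let $l_1$ be the value of $l$ at the upper end of that part. Then

$$w(\mathcal B_{a+1})\ge l_1^p/d,\qquad w(\mathcal B_\Lambda)\le2\Lambda(l_1+2b\Lambda)^p .$$

So (24) gives $l_1\le C(l_1/\Lambda+b)$, with $C$ independent of $\Lambda$. If the segment ended at that point, the same inequality would hold with $b$ replaced by $0$, which is impossible for large $\Lambda$. Hence the segment continues into the false vacuum, $b>0$, and $l_1\le Cb$.

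Normalize $b=1$ and use $r=l$ as the coordinate on the segment. Then

$$w(\mathcal B_\Lambda)\le\frac{(\Lambda+C)^d}d=(1+o(1))\frac{|\mathcal B_\Lambda|}{A_p},$$

and (24) becomes

$$\int r^pq\,dr<0,\qquad A_p\int r^pg\,dr\le M(1+o(1)).$$

Suppose the segment starts at $r=r_-$. Define a radial function by $\tilde u(\rho)=u(r)$ with $\rho^d=r^d-r_-^d$, and continue it by $u_f$. This change of variable preserves $r^p\,dr$ and multiplies derivatives by $(\rho/r)^p\le1$. As $g$ and $q$ are monotone in $G$, both inequalities hold for $\tilde u$.

The radial case now gives $M(1+o(1))\ge dA_pI_*$. Letting $\Lambda\to\infty$ and then $M\to\int g$ proves (23).

Now take a family of configurations, continuous in $C^1$ and supported in a common ball, that leads from the false vacuum to $S_E<0$. At the start $\int q=0$, and at the end $\int q<0$ by (6). Consider the last member with $\int q\ge0$. By continuity it has $\int q=0$, and by (23) and continuity it has $\int g\ge dA_pI_*$. For this member,

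$$S_E\ge\frac{2T_p}d\int d^dx\,(q+g)\ge B(L).$$

This bound is sharp. Take the bounce and replace it by a constant inside $r=R+\eta$. Cut off $u-u_f$ between $r=\rho$ and $r=2\rho$, and round the corner. The cutoff costs $o(1)$ as $\rho\to\infty$, because $\phi$ and $u'$ are square integrable at infinity and $Y-y=O(r^{1-p})$. So $J\to I_*$ as $\eta\to0$ and $\rho\to\infty$.

The dilations of this configuration reach negative action without exceeding $2T_pA_pJ$. At a small dilation $\lambda_0$, it can be joined linearly to the false vacuum through actions of order $\lambda_0^{d-1}$. This proves (III).

We can now describe the decay at large $L$. Each brane acquires a hole of radius slightly less than $R_0$. The rims bend towards each other by a distance of order $\alpha'^{3/2}/L^2$, so the two holes are not joined by a long throat.

The reason is visible in the sharp trial wall. The distance in field space from the false vacuum to the true one is $\sigma$ for every $L$. For any action of the form (7), that wall bounds the barrier by a constant times the $(p+1)$-th power of this distance. To reproduce (1), the distance would have to grow at least linearly with $L$.

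If (1) is the correct behaviour in string theory, the second explanation in [5] must therefore hold: the tachyon DBI action does not describe tunnelling at $L\gg\ell_c$. A different failure of the same action, at subcritical separation, was found in [18]. As in [5], we have neglected the closed string attraction between the branes. We have not addressed the uniqueness of the bounce or the prefactor of the rate.
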